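\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Bounded valuations and volume]{Bounded valuations on convex bodies and a short proof of a characterization of volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of a theorem of Ib\'a\~nez-Marcos, Tradacete and Villanueva: up to a constant factor, volume is the only translation invariant, $n$-homogeneous, weakly additive map on convex bodies in $\R^n$ that is bounded on the bodies contained in the unit ball. The proof consists of one subdivision of a cube and one inequality, and it uses homogeneity only for the dilation factor $3$. A finer subdivision also recovers the restriction on the degrees of homogeneity of bounded translation invariant valuations.
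\end{abstract}

\maketitle

\section{Introduction}

Characterizing volume by its behavior under cutting has been a theme of valuation theory since Dehn's work on Hilbert's Third Problem \cite{Dehn}. A basic result of this kind is due to Hadwiger \cite{Hadwiger}: on the space $\K^n$ of convex bodies in $\R^n$, every continuous, translation invariant and $n$-homogeneous valuation is a multiple of the Lebesgue measure $\Vol$. An account of the classical theory can be found in \cite[Chapter 6]{Schneider}.

Continuity is not part of the definition of a valuation, and one may ask how much of it such results need. On polytopes, Ludwig and Reitzner \cite{LR} classified the $\mathrm{SL}(n)$ invariant valuations with no regularity assumption, and Knoerr \cite{Knoerr} recently classified the measurable rigid motion invariant ones. On the whole of $\K^n$, Ib\'a\~nez-Marcos, Tradacete and Villanueva \cite{ITV} showed that boundedness can take the place of continuity in Hadwiger's result, and that additivity is needed only for cuts by hyperplanes (see Definition \ref{d:weak}).

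Our purpose is to give a simpler proof of their theorem. Write $Q=[0,1]^n$, where $n\geq 1$, and let $\K(B)$ be the family of convex bodies contained in the closed Euclidean unit ball $B$.

\begin{theorem}\label{t:main}
Let $V:\K^n\to\R$ be weakly additive, translation invariant and bounded on $\K(B)$. Suppose that $V$ is $n$-homogeneous, or merely that
\begin{equation}\label{e:three}
    V(3K)=3^nV(K)\qquad\text{for every }K\in\K^n.
\end{equation}
Then $V=V(Q)\Vol$.
\end{theorem}

This contains \cite[Theorem 1.1]{ITV}, as well as the version for rational dilations in \cite[Corollary 4.4]{ITV}. The proof in \cite{ITV} first classifies the translation invariant valuations on parallelotopes and applies automatic continuity for the Cauchy functional equation. It then cuts a body along finer and finer grids, and counts the cells along the boundary by estimating the volumes of inner and outer parallel bodies.

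A related argument is standard in stochastic geometry \cite[Section 9.2]{SW}. If $\varphi$ is additive on finite unions of convex bodies, translation invariant and bounded on $\K(B)$, then for every convex body $K$ with interior points, $\varphi(rK)/\Vol(rK)$ converges as $r\to\infty$ to the value of $\varphi$ on a half-open unit cube. This argument can be adapted to weakly additive maps, by treating half-open cubes as alternating sums of faces. It too rests on an asymptotic count of the cells along the boundary.

The proof below also cuts along a grid, but it needs no count of boundary cells, no half-open cubes and no functional equation. Instead of estimating $V$ on a given body, we estimate its supremum $M$ over all convex subsets of a cube. After a multiple of the volume is subtracted, a single subdivision gives
\[
    3^nM\leq(3^n-1)M.
\]
The same inequality handles bodies of every dimension, so there is no separate step showing that $V$ vanishes on lower dimensional bodies.

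The geometric observation behind this inequality, Lemma \ref{l:cube}, is known. Leinster \cite[proof of Proposition 3.4]{Leinster} uses it, with the same factor $1-3^{-n}$, to prove that compact $\ell_1$-convex sets are Jordan measurable; see also Szab\'o \cite{Szabo} for an earlier elementary proof of Jordan measurability in the convex case. Subtracting a multiple of the volume and then cutting along a grid is the strategy of \cite{ITV}. What we add is the application of this observation to the supremum of $|V|$, in the least dimension in which $V$ does not vanish.

The note is organized in three further sections. Section \ref{S:prelim} fixes the terminology. Section \ref{S:main} contains the complete proof of Theorem \ref{t:main}. In Section \ref{S:degrees}, which is not needed for that proof, the same method yields the restriction on degrees of homogeneity found in \cite{ITV}.

\section{Preliminaries}\label{S:prelim}

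A convex body is a nonempty compact convex subset of $\R^n$, and its dimension is that of its affine hull. A map $V:\K^n\to\R$ is \emph{translation invariant} if $V(K+x)=V(K)$ for all $K\in\K^n$ and $x\in\R^n$. It is \emph{$m$-homogeneous} if $V(\lambda K)=\lambda^mV(K)$ for all $K\in\K^n$ and $\lambda>0$. We always set $V(\emptyset)=0$.

\begin{defin}\label{d:weak}
A map $V:\K^n\to\R$ is \emph{weakly additive} if
\begin{equation}\label{e:weak}
    V(K)=V(K\cap H^+)+V(K\cap H^-)-V(K\cap H)
\end{equation}
for every $K\in\K^n$ and every hyperplane $H$ meeting $K$, where $H^+$ and $H^-$ are the closed halfspaces bounded by $H$.
\end{defin}

If $H$ does not meet $K$, or if $K$ is empty, then \eqref{e:weak} holds trivially. Every valuation, and in particular $\Vol$, is weakly additive.

The only fact from convexity that we use is the separation of a point from a convex body \cite[Section 1.3]{Schneider}: if $L\in\K^n$ and $x\notin L$, then there is $u\in\R^n$ such that
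\begin{equation}\label{e:sep}
    \langle y-x,u\rangle<0\qquad\text{for every }y\in L.
\end{equation}

\section{The characterization of the volume in \texorpdfstring{$\R^n$}{Rn}}\label{S:main}

We begin with the observation about the subdivision of $3Q$ into unit cubes.

\begin{lemma}\label{l:cube}
For every $L\in\K^n$, one of the cubes $Q+z$, $z\in\{0,1,2\}^n$, is either contained in $L$ or disjoint from $L$.
\end{lemma}

\begin{proof}
If the central cube $[1,2]^n$ is not contained in $L$, choose $x\in[1,2]^n\setminus L$ and $u$ as in \eqref{e:sep}. Let $z_i=2$ if $u_i\geq0$ and $z_i=0$ otherwise. Every $y\in Q+z$ satisfies $(y_i-x_i)u_i\geq0$ for all $i$, and hence $y\notin L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The map $V-V(Q)\Vol$ satisfies the same hypotheses as $V$. So we may assume that $V(Q)=0$, and we have to show that $V=0$.

Suppose not, and let $K_0$ be a convex body of least dimension $k$ with $V(K_0)\neq0$. After a translation, $K_0$ lies in a $k$-dimensional linear subspace $E$. Identify $E$ with $\R^k$ through an orthonormal basis $v_1,\dots,v_k$, the standard one if $k=n$, and put
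\[
    C=[0,1]^k\subset E,\qquad M=\sup\{|V(K)|:K\in\K^n,\ K\subset C\}.
\]
For large $j$, the cube $3^{-j}C$ lies in $B$ and a translate of $3^{-j}K_0$ lies in $C$. By \eqref{e:three}, the first fact gives $M<\infty$ and the second gives $M>0$.

Let $K\subset C$ be a convex body. Cut $3K$ successively along the hyperplanes $\langle x,v_i\rangle=1$ and $\langle x,v_i\rangle=2$, for $1\leq i\leq k$ (there are no cuts if $k=0$). Each of them meets $E$ in dimension $k-1$, so by the minimality of $k$ the last term of \eqref{e:weak} vanishes at every cut. Therefore
\begin{equation}\label{e:cut}
    3^nV(K)=V(3K)=\sum_{z\in\{0,1,2\}^k}V\big(3K\cap(C+z)\big).
\end{equation}
By translation invariance, each summand has absolute value at most $M$. Moreover, at most $3^n-1$ summands are nonzero. Indeed, if $k<n$, there are only $3^k$ of them. If $k=n$, Lemma \ref{l:cube} shows that one of them is $V(Q+z)=0$ or $V(\emptyset)=0$.

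Taking the supremum over $K$ in \eqref{e:cut}, we obtain $3^nM\leq(3^n-1)M$, which contradicts $0<M<\infty$.
\end{proof}

\begin{rem}
With a norm in place of the absolute value, the same proof applies to maps with values in any real normed space.
\end{rem}

\section{Degrees of homogeneity}\label{S:degrees}

It is also proved in \cite[Section 5]{ITV} that the degrees of homogeneity of nonzero translation invariant valuations bounded on $\K(B)$ form the set $[0,n-1]\cup\{n\}$. We refer to that paper for the examples attaining these degrees, and show here that our argument excludes all other degrees. For this purpose we do need to count cells, and the proof of Lemma \ref{l:cube} provides a count.

\begin{lemma}\label{l:count}
Let $k,q\geq1$ be integers, $C=[0,1]^k$ and $G=\{0,\dots,q-1\}^k$. For every $L\in\K^k$, at most $k2^kq^{k-1}$ of the cubes $C+z$, $z\in G$, meet $L$ without being contained in $L$.
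\end{lemma}

\begin{proof}
For each such $z$, choose $x\in(C+z)\setminus L$ and $u$ as in \eqref{e:sep}, and assign to $z$ a vector $\sigma\in\{-1,1\}^k$ with $\sigma_iu_i\geq0$ for all $i$. If $j\geq1$ is an integer and $y\in C+z+j\sigma$, then $\sigma_i(y_i-x_i)\geq j-1\geq0$ for all $i$. Thus $\langle y-x,u\rangle\geq0$, and the cube $C+z+j\sigma$ is disjoint from $L$.

Consequently, a line with direction $\sigma$ contains at most one point $z$ to which $\sigma$ is assigned. Every such line that meets $G$ contains a point $w\in G$ with $w-\sigma\notin G$, and there are at most $kq^{k-1}$ such points $w$. Summing over the $2^k$ vectors $\sigma$ gives the bound.
\end{proof}

\begin{prop}\label{p:degrees}
Let $V:\K^n\to\R$ be nonzero, weakly additive, translation invariant and bounded on $\K(B)$. If $V$ is $m$-homogeneous, then $m\in[0,n-1]\cup\{n\}$.
\end{prop}

\begin{proof}
Define $K_0$, $k$, $C$ and $M$ as in the proof of Theorem \ref{t:main}, without subtracting a multiple of the volume. As there, homogeneity gives $0<M<\infty$. Since $\lambda^mV(K_0)=V(\lambda K_0)$ stays bounded as $\lambda\to0^+$, we have $m\geq0$.

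For an integer $q\geq2$ and a convex body $K\subset C$, the cutting argument that gave \eqref{e:cut} now gives
\begin{equation}\label{e:cutq}
    q^mV(K)=\sum_{z\in\{0,\dots,q-1\}^k}V\big(qK\cap(C+z)\big).
\end{equation}
If $V(C)\neq0$, then taking $K=C$ yields $q^m=q^k$, so $m=k\in\{0,\dots,n\}$.

If $V(C)=0$, then $k\geq1$ because $M>0$, and only the cubes that meet $qK$ without being contained in it contribute to \eqref{e:cutq}. By Lemma \ref{l:count},
\[
    q^mM\leq k2^kq^{k-1}M\qquad\text{for every }q\geq2.
\]
Hence $m\leq k-1\leq n-1$.
\end{proof}

\end{document}
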